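\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\farc}{\widehat{\operatorname{Arc}}}

\begin{document}

\title{A dimension count for arcs on $cA$-type singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A singularity of $cA$-type is a hypersurface germ
$X=\bigl(xy=f(z_1,\dots,z_n)\bigr)$ where $\mult_0f\geq 2$.
Its formal arcs through the origin are the solutions of
$$
\psi_1(t)\psi_2(t)=f\bigl(\vec\phi(t)\bigr),
\qquad \vec\phi=(\phi_1,\dots,\phi_n),
$$
in power series without constant term. They are parametrized by an
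infinite dimensional affine scheme $\farc(0\in X)$.

The study of the irreducible components of such schemes goes back to
\cite{nash}. For $cA$-type singularities the components were found by
Johnson and Koll\'ar \cite[Thm.1]{jk}, who used the answer to
exhibit very simple singularities with non-surjective Nash map.
The purpose of this note is to give a shorter proof of their theorem.
We state it in a form that includes equations for the components.

\begin{thm}\label{main.thm}
Let $n\geq 1$ and let $f\in\CC[[z_1,\dots,z_n]]$ be a nonzero power series,
convergent or not, with $m:=\mult_0f\geq 2$. Set $X:=(xy=f)$.
\begin{enumerate}
\item The irreducible components of $\farc(0\in X)$ are the $m-1$ distinct
closed sets
$$
\farc_i(0\in X):=\bigl(\mult\psi_1\geq i,\ \mult\psi_2\geq m-i\bigr),
\qquad 0<i<m.
$$
\item For each such $i$, the conditions
$$
\mult\psi_1=i,\quad \mult\psi_2=m-i \qtq{and} \mult f(\vec\phi)=m
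$$
define a dense, open subset $\farc_i^{\circ}(0\in X)$ of $\farc_i(0\in X)$.
\end{enumerate}
\end{thm}

The proof in \cite{jk} moves an arbitrary arc into one of the sets
$\farc_i^{\circ}(0\in X)$. One perturbs $\vec\phi$, factors the resulting
series in 2 variables by the Newton--Puiseux theorem and shares out the
factors between $\psi_1$ and $\psi_2$. Arcs with $f(\vec\phi)\equiv 0$
require up to 2 further deformations. The same method is carried over to
jets in \cite[Sec.5]{dfw}.

The argument in Section \ref{sec.comp} needs no deformations and no
factorization, and it treats all arcs alike. After dividing by $t^m$, the equation
of $\farc_i(0\in X)$ becomes $uv=g(t,\vec w)$, independently of $i$.
This is linear in $v$, so its solutions modulo $t^N$ are easy to count,
and the count forces irreducibility. Only the first properties of
dimension are used. In Section \ref{sec.compl} we note that the same proof
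works in every characteristic, gives the prime ideals of the components
and applies to jets.

Several of the ingredients come from the theory of jet schemes.
For the surfaces $(xy=z^m)$, the closed sets in (\ref{main.thm}.1) and the
division by $t^m$ are used by Mourtada \cite[Sec.3]{mou}; see also \cite{kor}.
In that case the new equation is the same as the old one,
which is not so for general $f$.
Proving irreducibility by showing that a subset is too small to contain a
component is the method of Musta\c{t}\u{a} \cite[Sec.1]{mus},
and our count is modeled on the well known description of the
jets of $(uv=0)$; see \cite{gs}.
Dimensions of strata of jets are also used in \cite{flz}, together with the
comparison theorems of \cite{dfw}, to enumerate the families of arcs on some
$cD$ and $cE$ 3-folds.
What we add is Lemma \ref{key.lem}: the count works for every
$g$ with $g(0,\vec w)\not\equiv 0$, and it can be passed to the limit without
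knowing which jets lift to arcs.

We do not revisit the results of \cite{jk} on essential divisors or on short
arcs. For the latter, their explicit deformations give information that a
dimension count does not.

\section{Components of the arc space}\label{sec.comp}

\begin{defn}[Coordinates on the arc space]\label{coord.defn}
View the coefficients of $t,t^2,\dots$ in
$\psi_1,\psi_2,\phi_1,\dots,\phi_n$ as independent variables.
Since $\vec\phi(0)=0$, every coefficient of $\psi_1\psi_2-f(\vec\phi)$ is a
polynomial in these variables, and $\farc(0\in X)$ is the affine scheme
defined by these polynomials. A point of it is an arc with coefficients in the
residue field of that point. We put $\mult 0=\infty$, so that
$\farc_i(0\in X)$ is cut out by the vanishing of $m-2$ of the variables.
\end{defn}

\begin{say}[Proof of Theorem \ref{main.thm}]\label{main.pf}
Every arc satisfies
$$
\mult\psi_1\geq 1,\quad \mult\psi_2\geq 1\qtq{and}
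\mult\psi_1+\mult\psi_2=\mult f(\vec\phi)\geq m,
$$
so it lies in $\farc_i(0\in X)$ for $i=\min\{\mult\psi_1,m-1\}$.
Thus these closed sets cover $\farc(0\in X)$.

Let $f_j$ be the homogeneous part of $f$ of degree $j$ and set
$$
g(t,\vec w):=t^{-m}f(t\vec w)=f_m(\vec w)+tf_{m+1}(\vec w)+\cdots.
$$
The substitution
$$
\psi_1=t^iu,\qquad \psi_2=t^{m-i}v,\qquad \vec\phi=t\vec w
\eqno{(\ref{main.pf}.1)}
$$
only renames the coordinates on $\farc_i(0\in X)$. It identifies the latter
with the scheme of all power series solutions of $uv=g(t,\vec w)$,
constant terms being allowed. This is irreducible by
Lemma \ref{key.lem} below.

The third condition in (\ref{main.thm}.2) follows from the first two, hence
$\farc_i^{\circ}(0\in X)$ is the open subset where $u(0)v(0)\neq 0$.
It contains the solution
$(u,v,\vec w)=\bigl(1,g(t,\vec c),\vec c\bigr)$ for any $\vec c\in\CC^n$ with
$f_m(\vec c)\neq 0$. So it is nonempty, and therefore dense.

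Finally, if $\farc_i^{\circ}(0\in X)$ meets $\farc_j(0\in X)$ then $i\geq j$
and $m-i\geq m-j$, that is, $i=j$. So none of our $m-1$ irreducible closed
sets is contained in another one, and they are the irreducible components.
\qed
\end{say}

It remains to prove the lemma. We use 2 basic facts about algebraic sets;
see \cite[Sec.I.6]{shaf}. First, every irreducible component of the zero set
of $N$ polynomials on $\CC^d$ has dimension $\geq d-N$ (Krull's theorem).
Second, if there is an injective morphism $S\to T$ then $\dim S\leq\dim T$.

\begin{lem}\label{key.lem}
Let $g(t,\vec w)=\sum_{j\geq 0}g_j(\vec w)t^j$ where
$g_j\in\CC[w_1,\dots,w_n]$ and $g_0\neq 0$. Then the scheme $W$ of power
series solutions of
$$
u(t)v(t)=g\bigl(t,\vec w(t)\bigr)
$$
is irreducible. So is the scheme $W_N$ of solutions modulo $t^N$, for every
$N\geq 1$, and $\dim W_N=(n+1)N$.
\end{lem}

Proof. Write $u=\sum u_jt^j$, $v=\sum v_jt^j$ and $\vec w=\sum\vec w_jt^j$.
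The coefficient of $t^j$ in $uv-g(t,\vec w)$ is a polynomial $F_j$ in the
variables of index $\leq j$. Thus $W$ is defined by all the $F_j$, and
$$
W_N=(F_0=\cdots=F_{N-1}=0)\subset\CC^{(n+2)N}.
$$
By Krull's theorem, every irreducible component of $W_N$ has dimension
$\geq (n+1)N$.

Split $W_N$ into the locally closed subsets $S_0,\dots,S_N$, where
$\mult u=a$ on $S_a$ for $a<N$ and $u\equiv 0 \bmod t^N$ on $S_N$.
On the open set $S_0$ the equation just says that
$v\equiv g(t,\vec w)/u \bmod t^N$. So
$S_0\cong\CC^*\times\CC^{(n+1)N-1}$, which is irreducible of dimension $(n+1)N$.

Now let $a\geq 1$. On $S_a$ we have $g_0(\vec w_0)=u_0v_0=0$, so $\vec w$ lies
in the proper closed subset
$H:=\bigl(g_0(\vec w_0)=0\bigr)\subsetneq\CC^{nN}$.
Moreover, $u$ and $\vec w$ determine $v$ modulo $t^{N-a}$, since
$uv\equiv uv' \bmod t^N$ implies that $v\equiv v' \bmod t^{N-a}$.
Hence the projection
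$$
S_a\to\CC^{N-a}\times\CC^{a}\times H,\qquad
(u,v,\vec w)\mapsto
\bigl(u_a,\dots,u_{N-1};\ v_{N-a},\dots,v_{N-1};\ \vec w\bigr)
$$
is injective, and
$$
\dim S_a\leq (N-a)+a+(nN-1)<(n+1)N.
$$
Thus $S_1\cup\cdots\cup S_N$ contains no irreducible component of $W_N$.
So $S_0$ is dense in $W_N$, which proves the claims about $W_N$.

Write $W=\spec R$ and $W_N=\spec R_N$. Note that $R\neq 0$ since
$\bigl(1,g(t,0),0\bigr)$ is a solution. Let $p,q$ be polynomials in our
variables such that $pq$ is nilpotent in $R$. An identity
$(pq)^e=\sum h_jF_j$ involves only finitely many variables and finitely many of
the $F_j$, so $pq$ is nilpotent already in some $R_N$. As $W_N$ is irreducible,
one of $p,q$ is nilpotent in $R_N$, and then also in $R$. Thus the nilradical
of $R$ is prime, that is, $W$ is irreducible. \qed

\section{Ground fields, ideals and jets}\label{sec.compl}

The proof of Theorem \ref{main.thm} is now complete. Here we record some variants,
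keeping the above notation.

\begin{rem}[Ground fields]\label{fields.rem}
Section \ref{sec.comp} stays valid, word for word, if $\CC$ is replaced by an
algebraically closed field of any characteristic.

Over $\CC$ one may prefer to regard $\farc(0\in X)$ as the set of arcs with complex
coefficients, with its Zariski topology. Theorem \ref{main.thm} holds in this
sense too, because every nonempty locally closed subset of the scheme contains a
complex point. The reason is standard. Such a subset contains the spectrum of a
nonzero $\CC$-algebra of at most countable dimension. The quotient of this algebra
by a maximal ideal is a field which cannot contain $\CC(s)$, since the
uncountably many elements $1/(s-c)$, $c\in \CC$, are linearly independent.
So the quotient is $\CC$.
\end{rem}

\begin{prop}\label{prime.prop}
The coefficients of $t,\dots,t^{i-1}$ in $\psi_1$ and of $t,\dots,t^{m-i-1}$
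in $\psi_2$ generate a prime ideal in the coordinate ring of $\farc(0\in X)$,
for every $0<i<m$.
\end{prop}

Proof. By (\ref{main.pf}.1), the quotient by this ideal is
$R=\varinjlim R_N$, so it suffices to check that each $R_N$ is a domain.
Macaulay's unmixedness theorem \cite[Sec.18.2]{eis} says that an ideal of
height $N$ in a polynomial ring over a field has no embedded primes
if it is generated by $N$ elements.
Hence, by Lemma \ref{key.lem}, all zero divisors of $R_N$ are nilpotent.
Since $u_0$ is not nilpotent, $R_N$ embeds in $R_N[u_0^{-1}]$.
Eliminating $v$ shows that the latter is a localization of a polynomial ring.
\qed

\medskip

The components in the next statement were found in \cite[Sec.3]{mou} for
$f=z^m$ and, by the deformation method, in \cite[Sec.5]{dfw} in general.

\begin{prop}\label{jets.prop}
For $r\geq m$, let $J_r$ be the scheme of solutions of
$\psi_1\psi_2=f(\vec\phi)$ modulo $t^{r+1}$ with zero constant terms.
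Then $J_r$ has $m-1$ irreducible components, each of dimension $(n+1)r+1$.
\end{prop}

Proof. Since $t^m$ divides $\psi_1\psi_2$, the inequalities in
(\ref{main.thm}.1) define closed sets $J_{r,i}$ that cover $J_r$.
On $J_{r,i}$, the substitution (\ref{main.pf}.1) turns the equation into
$uv\equiv g(t,\vec w) \bmod t^{r+1-m}$. This does not involve the last $m-i$
coefficients of $u$, the last $i$ coefficients of $v$ and the last $m-1$
coefficients of each entry of $\vec w$. Therefore
$$
J_{r,i}\cong W_{r+1-m}\times\CC^{m+n(m-1)},
$$
which is irreducible of dimension $(n+1)r+1$ by Lemma \ref{key.lem}.
The truncation of an arc in $\farc_i^{\circ}(0\in X)$ lies in $J_{r,j}$ only
for $j=i$, so there are no inclusions among the $J_{r,i}$. \qed

\end{document}
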